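\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Kirchberg's integrability theorem]{A short proof of Kirchberg's
integrability theorem for almost K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirchberg proved that a compact almost K\"ahler manifold with semi-positive
Ricci tensor is K\"ahler as soon as a certain curvature integral $Q(J)$
vanishes. We give a short self-contained proof of this theorem, under each of
his hypotheses, by pairing the curvature with the exterior derivative of
$J\nabla J$. The proof uses only the Levi-Civita connection, the Bianchi
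identities and Stokes' theorem. It also gives a single eigenvalue condition
that covers both the theorem and its $4$-dimensional version.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}

Goldberg \cite{Go} conjectured that the almost complex structure $J$ of a
compact almost K\"ahler Einstein manifold is always integrable, and Sekigawa
\cite{Se} confirmed this when the scalar curvature is non-negative. Kirchberg
\cite{Ki} replaced the Einstein equation by the vanishing of one number
$Q(J)$, the integral of a contraction of $\nabla^2\Ric$ with $J\otimes J$. By
his main theorem \cite[Section 3]{Ki}, $Q(J)=0$ forces integrability whenever
the Ricci tensor $\Ric$, its Hermitian part $\Ric^+$, or the Hermitian part
$\Ric^+_\star$ of the star Ricci tensor is semi-positive. In dimension $4$,
non-negative star scalar curvature is enough.

The proof in \cite{Ki} starts from a pointwise identity of Apostolov,
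Dr\u{a}ghici and Moroianu \cite{ADM}. That identity is obtained by computing the
Laplacian of the star scalar curvature with Bourguignon's Weitzenb\"ock formula
for the curvature tensor \cite{Bo} and Gray's curvature identity \cite{Gr}. Its
integral is the formula that Sekigawa derived from Chern--Weil theory, and it
is still the tool used in recent work \cite{Gh,Xi}. Kirchberg removes two
unfavourable terms from it by a second divergence identity, identifies $Q(J)$
by a third, and concludes with Gray's identity.

Here we reach the theorem directly. Let $T$ be the exterior covariant
derivative of the endomorphism-valued $1$-form $J\nabla J$. One integration by
parts shows that $Q(J)$ is a multiple of the $L^2$-product of $T$ with the
curvature $R$. Since $R$ and the fundamental form are closed, Stokes' theorem
lets us discard the $J$-invariant part of $R$ in this product, except for its
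trace (Lemma \ref{lem-pair}). What remains is visibly the sum of two squares
and a term with the sign of $\Ric_\star^+$ (Proposition \ref{prop-main}). This
gives the theorem (Theorem \ref{thm-main}). The two unfavourable terms never
arise. We need neither Sekigawa's formula, nor the Weitzenb\"ock formula for
$R$, nor Gray's identity, nor a second connection. Moreover, it suffices that
the two lowest complex eigenvalues of $\Ric^+_\star$ have non-negative sum
(Theorem \ref{thm-two}). In dimension $4$ this is Kirchberg's condition on the
star scalar curvature.

The integral formula of Proposition \ref{prop-main} is equation (74) of
\cite{Ki}, so what we contribute there is the derivation. The idea behind it
has precedents. The formula is the first variation, in the direction
$J\nabla J$, of the familiar splitting of the Yang--Mills energy over a K\"ahler
manifold into a topological term and squares (cf.\ \cite{Kob}). The
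Pontryagin form was used for integrability questions by Sekigawa \cite{Se}
and, for closed $G_2$-structures, by Cleyton and Ivanov \cite{CI}. Closest to
our argument is Fowdar's work on Einstein
$\mathrm{Sp}(2)\mathrm{Sp}(1)$-structures \cite[Section 3]{Fo}. He varies the
Yang--Mills energy along the intrinsic torsion and adds a Chern--Weil identity
for a path of connections, so that the uncontrolled part of the curvature
cancels. Lemma \ref{lem-pair} is an almost K\"ahler counterpart of these two
steps. It has $Q(J)$ in place of the Einstein condition, and it dispenses with
the path of connections.

\section{\bf Preliminaries}

Throughout, $(M,g,J)$ is an almost K\"ahler manifold of dimension $n=2m$,
without boundary. Thus $J$ is an orthogonal almost complex structure and
$\Omega(X,Y):=g(JX,Y)$ is closed. Surfaces are always K\"ahler, so we take
$m\ge2$. The volume form is $\omega=\Omega^m/m!$. We write $(X_1,\dots,X_n)$ for
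a local orthonormal frame and sum over repeated indices. In a contraction over
$k$ we may replace $X_k$ by $JX_k$, and we often do.

For endomorphisms of $TM$ we put $\langle E,E'\rangle:=\tr(E^*E')$ and
\[
E^\pm:=\tfrac12(E\mp JEJ).
\]
These are the orthogonal projections onto the endomorphisms that commute,
respectively anticommute, with $J$. Note that $EJ+JE=2E^+J$ and $J[E,J]=2E^-$.

Let $\nabla$ be the Levi-Civita connection. We abbreviate
$\nabla_k:=\nabla_{X_k}$, $A_X:=\nabla_XJ$ and $A_k:=A_{X_k}$. Each $A_X$ is skew
symmetric and anticommutes with $J$, and $d\Omega=0$ reads
\begin{equation}\label{cyc}
g(A_ZX,Y)=g(A_XZ,Y)-g(A_YZ,X).
\end{equation}
Take complex vectors $X,Y,Z$, each of type $(1,0)$ or $(0,1)$. Since $A_Z$
exchanges the two types, $g(A_ZX,Y)=0$ if $X$ and $Y$ have different types. By
\eqref{cyc}, it then vanishes unless all three vectors have the same type.
This gives the first of the standard relations
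\begin{equation}\label{qk}
A_{JX}=A_XJ=-JA_X,\qquad A_kX_k=0,
\end{equation}
and the second follows on replacing $X_k$ by $JX_k$. The endomorphism
\[
B:=-A_kA_k=A_k^*A_k
\]
is symmetric and semi-positive and commutes with $J$. It vanishes only where
$\nabla J=0$.

For a $2$-form $F$ with scalar or endomorphism values we put
\[
F^J(X,Y):=F(JX,JY),\qquad \Lambda F:=\tfrac12F(X_k,JX_k).
\]
We regard the curvature $R(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}$ as such a form. As
in \cite{Ki}, let
\[
\Ric(X):=R(X,X_k)X_k,\qquad \Ric_\star(X):=R(JX,JX_k)X_k,\qquad
\tilde R:=-\tfrac12(R-R^J)^-
\]
and $S_\star:=\tr\,\Ric_\star$. By the first Bianchi identity, the skew symmetric
endomorphism $P:=\Lambda R$ satisfies
\begin{equation}\label{P}
PX=R(X_k,X)JX_k=R(X,JX_k)X_k .
\end{equation}
Hence $\Ric_\star=PJ$ and $\Ric^\pm_\star=P^\pm J$. In particular, $\Ric^+_\star$
is symmetric.

The next lemma is classical (cf.\ \cite{Kot} and \cite[(41), (49)]{Ki}). We
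include its proof.

\begin{lemma}\label{lem-B}
On every almost K\"ahler manifold,
\begin{equation}\label{B}
\Ric^+_\star-\Ric^+=\tfrac12B,\qquad \tilde R(X,X_k)X_k=\tfrac14BX .
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $A_kX_k=0$ is $(\nabla^2_{X,X_k}J)X_k=0$. Therefore
\[
(\nabla^2_{X_k,X}J)X_k=[R(X_k,X),J]X_k\stackrel{\eqref{P}}{=}(P+J\,\Ric)X .
\]
Taking the divergence of \eqref{cyc} in the argument $Z$, we find that
$L:=\nabla^2_{X_k,X_k}J$ equals
\[
(P+J\,\Ric)-(P+J\,\Ric)^*=2P+2\,\Ric^+J .
\]
Differentiating $J^2=-1$ twice gives $LJ+JL=2B$. So
$B=L^+J=2\,\Ric^+_\star-2\,\Ric^+$. Finally, the four terms in the definition of
$\tilde R$ contract to
\[
-4\tilde R(X,X_k)X_k=(\Ric-PJ-JP-J\,\Ric\,J)X=2(\Ric^+-\Ric_\star^+)X=-BX.
\qedhere
\]
\end{proof}

For $2$-forms we use the product
$\langle F,G\rangle:=\langle F(X_k,X_l),G(X_k,X_l)\rangle$, summed over all
ordered pairs $(k,l)$. We write $\langle F\wedge G\rangle$ for the wedge product
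in which the values are multiplied by the scalar product. Then
\begin{equation}\label{wedge}
\langle F\wedge G\rangle\wedge\frac{\Omega^{m-2}}{(m-2)!}
=\Big(\langle\Lambda F,\Lambda G\rangle-\tfrac12\langle F^J,G\rangle\Big)\,\omega .
\end{equation}
Indeed, by bilinearity it suffices to take scalar forms $F=a\wedge b$ and
$G=c\wedge d$. The bracket on the right is then
\[
\Omega(a,b)\Omega(c,d)-\Omega(a,c)\Omega(b,d)+\Omega(a,d)\Omega(b,c)
=\tfrac12\Omega^2(a,b,c,d),
\]
and the Hodge dual of $\frac12\Omega^2$ is $\Omega^{m-2}/(m-2)!$.

\section{\bf An integral formula}

From now on $M$ is compact. Kirchberg's number is
\[
Q(J):=\int_M g\big((\nabla^2_{X_k,X_l}\Ric)JX_k,JX_l\big)\,\omega .
\]
Consider the $1$-form $\alpha(X):=JA_X$, whose values are skew symmetric, and
its exterior covariant derivative $T:=d^\nabla\alpha$. The product rule and the
Ricci identity $\nabla^2_{X,Y}J-\nabla^2_{Y,X}J=[R(X,Y),J]$ give
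\begin{equation}\label{T}
T(X,Y)=(\nabla_X\alpha)(Y)-(\nabla_Y\alpha)(X)=[A_X,A_Y]+2R(X,Y)^- .
\end{equation}

\begin{lemma}\label{lem-pair}
On a compact almost K\"ahler manifold,
\begin{align}
\int_M\langle R,T\rangle\,\omega&=-4Q(J),\label{I1}\\
\int_M\langle R^J,T\rangle\,\omega&=2\int_M\langle P,\Lambda T\rangle\,\omega .
\label{I2}
\end{align}
\end{lemma}

\begin{proof}
In $Q(J)$ we integrate by parts in the direction $X_k$, using $A_kX_k=0$. Then
we replace $X_k$ by $JX_k$ and use $A_{JX}=-\alpha(X)$. This yields
\begin{equation}\label{Q}
Q(J)=-\int_M g\big((\nabla_l\Ric)JX_k,A_kX_l\big)\,\omega
=-\int_M g\big((\nabla_l\Ric)X_k,\alpha(X_k)X_l\big)\,\omega .
\end{equation}
The contracted second Bianchi identity is
\[
g\big((\nabla_jR)(X_j,X)Y,Z\big)
=g\big((\nabla_Z\Ric)X,Y\big)-g\big((\nabla_Y\Ric)X,Z\big).
\]
As $\alpha(X_k)$ is skew symmetric, it gives
\[
\int_M\langle R,T\rangle\,\omega
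=-2\int_M\big\langle(\nabla_jR)(X_j,X_k),\alpha(X_k)\big\rangle\,\omega
=4\int_M g\big((\nabla_l\Ric)X_k,\alpha(X_k)X_l\big)\,\omega ,
\]
which proves \eqref{I1}. Since $d^\nabla R=0$ and $d\Omega=0$, the form
\[
\langle R\wedge T\rangle\wedge\Omega^{m-2}
=d\big(\langle R\wedge\alpha\rangle\wedge\Omega^{m-2}\big)
\]
has integral zero. By \eqref{wedge}, this is \eqref{I2}.
\end{proof}

\begin{proposition}\label{prop-main}
On a compact almost K\"ahler manifold,
\begin{equation}\label{main}
-Q(J)=\int_M\Big(|\tilde R|^2+|\Ric^-_\star|^2
+\tfrac12\langle\Ric^+_\star,B\rangle\Big)\,\omega .
\end{equation}
\end{proposition}

\begin{proof}
Put $D:=R-R^J$. Subtracting \eqref{I2} from \eqref{I1} gives
\[
-4Q(J)=\int_M\big(\langle D,T\rangle+2\langle P,\Lambda T\rangle\big)\,\omega .
\]
By \eqref{qk} we have $A_{JX}A_{JY}=A_XA_Y$ and $[A_k,A_{JX_k}]=-2BJ$. Hence
\eqref{T} shows that
\[
T-T^J=2D^-,\qquad \Lambda T=2P^--BJ .
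\]
The map $F\mapsto F^J$ is an isometry and $D^J=-D$, so
\[
\langle D,T\rangle=\tfrac12\langle D,T-T^J\rangle=|D^-|^2=4|\tilde R|^2 .
\]
Moreover, since $B$ commutes with $J$,
\[
2\langle P,\Lambda T\rangle=4|P^-|^2+2\langle PJ,B\rangle
=4|\Ric^-_\star|^2+2\langle\Ric^+_\star,B\rangle . \qedhere
\]
\end{proof}

\section{\bf Applications}

We begin with the main theorem of \cite{Ki}.

\begin{theorem}[Kirchberg]\label{thm-main}
Suppose that $\Ric\ge0$, $\Ric^+\ge0$ or $\Ric^+_\star\ge0$ on a compact almost
K\"ahler manifold $(M,g,J)$. Then $Q(J)\le0$, with equality if and only if
$\nabla J=0$. In particular, $Q(J)=0$ implies that $J$ is integrable.
\end{theorem}

\begin{proof}
The first hypothesis implies the second, and by \eqref{B} the second implies
the third. Thus $\langle\Ric^+_\star,B\rangle\ge0$, and all three terms on the
right of \eqref{main} are non-negative. If $Q(J)=0$, then $\tilde R=0$. Hence
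$B=0$ by \eqref{B}, that is, $\nabla J=0$. Conversely, $\nabla J=0$ gives
$Q(J)=0$ by \eqref{Q}.
\end{proof}

The hypothesis entered only through the inequality
$\langle\Ric^+_\star,B\rangle\ge0$, and this holds under a weaker assumption.
Let $\lambda_1\le\dots\le\lambda_m$ be the eigenvalues of $\Ric^+_\star$ as a
Hermitian endomorphism of the complex vector bundle $(TM,J)$. For $n=4$ we have
$S_\star=2(\lambda_1+\lambda_2)$, so the next result contains Kirchberg's
$4$-dimensional theorem.

\begin{theorem}\label{thm-two}
The conclusion of Theorem \ref{thm-main} holds on every compact almost K\"ahler
manifold with $\lambda_1+\lambda_2\ge0$. In particular, it holds if $n=4$ and
$S_\star\ge0$.
\end{theorem}

\begin{proof}
At a given point choose the frame so that $X_{2a}=JX_{2a-1}$ and each $X_i$ is an
eigenvector of $\Ric^+_\star$ with eigenvalue $\mu_i$, where
$\mu_{2a-1}=\mu_{2a}=\lambda_a$. Then
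\[
\langle\Ric^+_\star,B\rangle=\sum_{k,i}\mu_i|A_kX_i|^2
=\frac12\sum_{k,i,j}(\mu_i+\mu_j)\,g(A_kX_i,X_j)^2 .
\]
If $X_i$ and $X_j$ lie in the same complex line, the summand is zero, because
$A_k$ and $JA_k$ are skew symmetric. Otherwise
$\mu_i+\mu_j\ge\lambda_1+\lambda_2\ge0$. So $\langle\Ric^+_\star,B\rangle\ge0$, and
the previous proof applies.
\end{proof}

\begin{remark}
Kirchberg also observes \cite[(83)]{Ki} that the hypothesis can be relaxed to
\begin{equation}\label{weak}
|\tilde R''|^2+|\Ric^-_\star|^2+\tfrac12\langle\Ric^+_\star,B\rangle\ge0 .
\end{equation}
Here $\tilde R=\tilde R'+\tilde R''$ is the splitting into the $(+1)$- and
$(-1)$-eigenspaces of the isometric involution $(\sigma F)(X,Y):=F(JX,Y)J$ of
endomorphism-valued bilinear maps. (The two parts are called $\tilde R^\pm$ in
\cite{Ki}.) This version does not need Gray's identity either. Since
$\tilde R^J=-\tilde R$, we have
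\[
(\sigma\tilde R)(X,X_k)X_k=-\tilde R(JX,JX_k)X_k=\tilde R(X,X_k)X_k ,
\]
so $\tilde R'(X,X_k)X_k=\frac14BX$ by \eqref{B}. Under \eqref{weak}, formula
\eqref{main} gives $-Q(J)\ge\int_M|\tilde R'|^2\omega$. Thus $Q(J)=0$ again forces
$B=0$.
\end{remark}

Finally, \eqref{Q} gives two of the criteria for $Q(J)=0$ listed in \cite{Ki}.
The resulting statement includes the theorems of Sekigawa \cite{Se} and Satoh
\cite{Sa}.

\begin{corollary}
A compact almost K\"ahler manifold with $\lambda_1+\lambda_2\ge0$ is K\"ahler if
$[\nabla_X\Ric,J]=0$ for all $X$, or if its Weyl tensor is divergence-free.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-two}, it suffices to show that the last integrand in
\eqref{Q} vanishes. In the first case it changes sign when $X_k$ is replaced by
$JX_k$, because $\alpha(JX)=-J\alpha(X)$. In the second case,
\[
(\nabla_X\Ric)Y-(\nabla_Y\Ric)X=\tfrac1{2(n-1)}\big(X(S)Y-Y(S)X\big),
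\]
where $S$ is the scalar curvature. Since $\alpha(X_k)$ is skew symmetric, the
integrand is then a multiple of $dS(\alpha(X_k)X_k)$, which is zero by
\eqref{qk}.
\end{proof}

\end{document}
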